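\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\M}{\mathcal{M}_\varepsilon}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\title{A constrained Hamilton-Jacobi limit for populations structured by space and trait}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a non-local Lotka-Volterra type equation for a population structured by a position $x\in\R^d$ and a trait $\theta$, when dispersal and mutations are both small. For general initial data and for all times, we prove convergence along subsequences to a Hamilton-Jacobi equation in $(x,\theta)$ with one constraint at each position. The local population size, which is the Lagrange multiplier, converges strongly. The limit describes both the invasion fronts and the concentration on dominant traits. For finitely many traits, the whole family converges in dimension one if the fitnesses have isolated crossings, and in every dimension for generic fitnesses. We also determine all the fronts that form when any number of equally mobile species, competing for one resource, invade an empty space.\\
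The key estimate states that the limiting population size is nondecreasing in time, in a sense strong enough to exclude thin moving layers. It needs no concavity and no comparison principle for the non-local equation.
\end{abstract}
\noindent{\bf AMS Class. No:} 35B25, 35F21, 35K57, 49L25, 92D15.

\section{Introduction}

Hamilton-Jacobi equations enter population dynamics in two ways. For a population structured by space, the large scale limit of a KPP equation is an obstacle problem whose free boundary is the invasion front \cite{F,ES,BES}. For a population structured by a trait, the limit of small mutations is an equation with a constraint, which describes moving Dirac masses \cite{DJMP,PB,BMP}; see \cite{MR,CL} for its uniqueness.

Bouin and Mirrahimi \cite{BM} asked whether the two methods can be joined. They treated mutations of order one, as did Turanova \cite{T} for a related model. The trait is then a fast variable and disappears from the limit, which is again an obstacle problem in $x$.

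Both mechanisms survive when dispersal and mutations are small together. This is the regime of a species that adapts on the time scale of its spread. Constrained equations with a continuous space variable have been derived in two other situations. In \cite{MP,JS} the individuals do not move, and the positions interact through a nutrient. In \cite{PS,LLP} they move so fast that the limiting phase does not depend on $x$. For moving individuals and a phase depending on both variables, we know of no convergence theorem that is global in time and covers general data. The obstruction is the local population size. Without space, its compactness comes from a $BV$ estimate \cite{PB,BMP}, and no analogue is known with spatial diffusion. The same obstruction is discussed in \cite[Section 2]{CHMT} for the cane toads equation.

In this paper we remove this obstruction for the model of \cite{BM} with small mutations and a general growth rate:
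\begin{equation}\label{main}
\begin{cases}
\e\p_t n_\e=\e^2D\Delta_x n_\e+\M n_\e+n_\e R(x,\theta,\rho_\e), & (t,x,\theta)\in(0,\infty)\times\R^d\times\Theta,\\[1mm]
\rho_\e(t,x)=\int_\Theta n_\e(t,x,\theta)\,d\theta,\qquad n_\e(0,\cdot)=n^0_\e .
\end{cases}
\end{equation}
Here $D>0$, and the mutation operator $\M$ is of one of two types.
\begin{itemize}
\item[(C)] \emph{Continuous traits.} $\Theta$ is the closure of a smooth, bounded, convex open subset of $\R^{d'}$, and $\M=\e^2\alpha\Delta_\theta$ with $\alpha>0$ and Neumann boundary conditions.
\item[(F)] \emph{Finitely many traits.} $\Theta=\{1,\dots,N\}$, $d\theta$ is the counting measure, and
\[\M n(\theta)=\sum_{\theta'\ne\theta}e^{-m(\theta,\theta')/\e}\big(n(\theta')-n(\theta)\big),\]
where $m$ is symmetric and $m_0:=\min_{\theta\neq\theta'} m(\theta,\theta')\in(0,\infty]$. We set $m(\theta,\theta)=0$ and $d'=0$.
\end{itemize}
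The scaling in (F) is that of \cite{DM}, and it allows for the absence of mutations. We write $z=(x,\theta)\in X:=\R^d\times\Theta$ and use the Hopf-Cole transformation
\[u_\e=\e\ln n_\e .\]

We make three assumptions. First, for some constants $C_0\ge c_0>0$,
\begin{equation}\label{as:R}
R \text{ is Lipschitz on } X\times\R,\qquad R(\cdot,0)\text{ is bounded},\qquad -C_0\le\p_\rho R\le-c_0 .
\end{equation}
The carrying capacity $K$, defined by $R(x,\theta,K(x,\theta))=0$, is then bounded and Lipschitz. It may change sign. The model of \cite{BM} corresponds to $R=r(a(x,\theta)-\rho)$ and $K=a$. Next, for some positive $\rho_M\ge\sup K$,
\begin{equation}\label{as:rho}
n^0_\e\ge0\text{ is bounded and continuous},\qquad \rho_\e(0,\cdot)\le\rho_M .
\end{equation}
Finally, there is an upper semicontinuous $u^0:X\to[-\infty,0]$ such that for all $z\in X$,
\begin{equation}\label{as:ini}
\lim_{r\to0}\liminf_{\e\to0}\e\ln\int_{|z'-z|<r}n_\e^0\,dz'=\lim_{r\to0}\limsup_{\e\to0}\e\ln\int_{|z'-z|<r}n_\e^0\,dz'=u^0(z).
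\end{equation}
It is part of \eqref{as:ini} that $u^0\not\equiv-\infty$ and, in case (F), that every trait can be reached from $\{u^0>-\infty\}$ by mutations with $m<\infty$. The limits in \eqref{as:ini} exist if $u_\e(0,\cdot)\to u^0$ locally uniformly. They also exist for data that are compactly supported before rescaling. For small $\e$, problem \eqref{main} has a unique global classical solution, bounded on finite time intervals and positive for $t>0$.

To state the results we need some notation. A \emph{path} is a map $\gamma=(\xi,\vartheta):[s,t]\to X$ with $\xi\in H^1$. Its trait $\vartheta$ is in $H^1$ in case (C), and is right-continuous with finitely many jumps in case (F). Its cost is
\[
I_{s,t}(\gamma)=\int_s^t\frac{|\dot\xi|^2}{4D}\,d\sigma+
\begin{cases}
\int_s^t\frac{|\dot\vartheta|^2}{4\alpha}\,d\sigma&\text{in case (C)},\\[1mm]
\sum_{s<\sigma\le t}m(\vartheta(\sigma^-),\vartheta(\sigma))&\text{in case (F)}.
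\end{cases}
\]
For a bounded Borel function $\varrho(t,x)$ we set
\[
J^\varrho_{s,t}(\gamma)=\int_s^tR\big(\gamma(\sigma),\varrho(\sigma,\xi(\sigma))\big)d\sigma-I_{s,t}(\gamma),\qquad
S^\varrho_{s,t}v(z)=\sup_{\gamma(t)=z}\big\{v(\gamma(s))+J^\varrho_{s,t}(\gamma)\big\}.
\]
Concatenation of paths gives $S^\varrho_{r,t}=S^\varrho_{s,t}S^\varrho_{r,s}$ for $r<s<t$. The limit problem is to find a continuous $u:(0,\infty)\times X\to\R$ such that
\begin{equation}\label{HJ}
\begin{cases}
u(t,\cdot)=S^\rho_{0,t}u^0,\qquad u\le0,\\[1mm]
\rho(t,x)=\max\big(\{0\}\cup\{K(x,\theta):\theta\in\Gamma(t,x)\}\big),\qquad \Gamma(t,x):=\{\theta:u(t,x,\theta)=0\}.
\end{cases}
\end{equation}
Thus $\Gamma(t,x)$ is the set of traits present at $(t,x)$, and $\rho$ is upper semicontinuous. In case (C), \eqref{HJ} is the variational form of
\begin{equation}\label{HJpde}
\p_tu=D|\nabla_xu|^2+\alpha|\nabla_\theta u|^2+R(x,\theta,\rho(t,x)),\qquad
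\max_\theta u\le0,\qquad \rho\,\max_\theta u=0 .
\end{equation}

Our main result is the following.

\begin{theo}{\bf (Asymptotic behavior).}\label{th:main}
Assume \eqref{as:R}--\eqref{as:ini}, in case (C) or (F). Every sequence $\e\to0$ has a subsequence along which the following holds.
\begin{itemize}
\item[(i)] $u_\e$ converges locally uniformly in $(0,\infty)\times X$ to a solution $u$ of \eqref{HJ}. In case (C), $u$ solves \eqref{HJpde} with Neumann conditions in the discontinuous viscosity sense.
\item[(ii)] $\rho$ is nondecreasing in $t$. Whenever $(t_\e,x_\e)\to(t,x)$ with $t>0$,
\begin{equation}\label{sandwich}
\rho(t^-,x)\le\liminf\rho_\e(t_\e,x_\e)\le\limsup\rho_\e(t_\e,x_\e)\le\rho(t,x).
\end{equation}
In particular $\rho_\e\to\rho$ almost everywhere and in $L^p_{\rm loc}$ for all $p<\infty$.
\item[(iii)] If $\rho(t^-,x)=\rho(t,x)$, then $K(x,\cdot)=\rho(t,x)$ on $\Gamma(t,x)$. Every weak limit of $n_\e(t_\e,x_\e,\cdot)$ is then a measure of mass $\rho(t,x)$ supported in $\Gamma(t,x)$. If $K(x,\cdot)$ is injective, this measure is zero or a single Dirac mass.
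\item[(iv)] For every $x$, $\rho(t,x)\to\max_\theta K(x,\theta)_+$ as $t\to\infty$.
\end{itemize}
\end{theo}

The boundary of $\{\max_\theta u=0\}$ is the invasion front, as in \cite{ES,BM}. Behind it the constraint is saturated at each position, and the population concentrates in trait, as in \cite{PB}.

Here is the heuristic behind the proof. At a zero of $u$ all derivatives of $u$ formally vanish, so that $R=0$ and $\rho=K(x,\theta)$. But even almost everywhere convergence of $\rho_\e$ would not justify the limit. Optimal paths are curves, and they could follow a thin moving layer in which $\rho_\e$ is low. Such a layer would have to be occupied by a weak trait. A stronger trait that has once reached this position would profit from the same layer, and would break the constraint $u\le0$. We make this rigorous by applying the maximum principle to the density of the weak trait divided by a small power of the density of the strong ones.

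For finitely many traits we can remove the extraction. We say that $a_1,\dots,a_N$ are \emph{ranked} on a set if each difference $a_i-a_j$ is either nonnegative on the whole set or nonpositive on the whole set.

\begin{theo}{\bf (Uniqueness).}\label{th:uniq}
Assume \eqref{as:R}--\eqref{as:ini} in case (F), with $R(x,i,\rho)=a_i(x)-\rho$.
\begin{itemize}
\item[(i)] Problem \eqref{HJ} has exactly one solution, so that the whole family converges, in each of the following situations:
\begin{itemize}
\item[(a)] the $a_i$ are ranked on a neighborhood of each point of $\R^d$;
\item[(b)] $d=1$, and the $a_i$ are ranked on each component of $\R\setminus E$ for some locally finite set $E$. This holds for instance if they are real analytic.
\end{itemize}
\item[(ii)] Fix $d$, $m$, the initial data and $L>0$. Let $\mathcal A_L$ be the space of $N$-tuples of bounded $L$-Lipschitz functions, with the uniform distance. The whole family converges for every $a$ in a dense $G_\delta$ subset of $\mathcal A_L$.
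\end{itemize}
\end{theo}

Theorem \ref{th:main} also applies to the staged invasions of Shigesada and Kawasaki \cite{SK}, in which several competitors enter an empty habitat and form successive fronts. The speeds were found for two species by Girardin and Lam \cite{GL}. A Hamilton-Jacobi method was then developed by Liu, Liu and Lam for two species and for some systems of three species \cite{LLL1,LLL2}. Many species with equal carrying capacities are studied in \cite{SX}, and \cite{LWY} surveys the problem. These works allow unequal diffusivities. For equal diffusivities and one limiting resource, we treat any number of species with distinct carrying capacities.

\begin{theo}{\bf (Staged invasion).}\label{th:stage}
Let $n=(n_1,\dots,n_N)$ solve
\[\p_tn_i=D\Delta n_i+n_iR_i(n_1+\dots+n_N)\qquad\text{in }(0,\infty)\times\R^d,\]
where the $R_i$ satisfy \eqref{as:R} and have zeros $0<K_1<\dots<K_N$. Let each $n_i(0,\cdot)$ be continuous, nonnegative, nonzero and compactly supported. Let the speeds $c_1>\dots>c_q>0$ and the indices $i_1<\dots<i_q=N$ be given by the recursion \eqref{rec} below, which involves only $D$ and the $R_i$. Then, as $t\to\infty$,
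\[
n(t,x)\longrightarrow
\begin{cases}
0&\text{for }|x|/t>c_1,\\
K_{i_k}e_{i_k}&\text{for }c_{k+1}<|x|/t<c_k,\quad 1\le k<q,\\
K_Ne_N&\text{for }|x|/t<c_q,
\end{cases}
\]
uniformly for $|x|/t$ in compact sets that avoid the $c_k$. Here $(e_i)$ is the canonical basis of $\R^N$.
\end{theo}

These results have two limitations. In case (C) we do not prove uniqueness, and we do not claim that the limit is smooth or agrees with a classical solution of \eqref{HJpde} when one exists. Also, the proofs need $D$ to be independent of the trait, so the cane toads equation is not covered.

The proofs start from a compactness result which uses only the boundedness of $\rho_\e$. Let $B>0$ be a bound for $|R|$ on $X\times[0,\rho_M]$. Let $\kappa_t(z',z)$ be the infimum of the costs of the paths joining $z'$ to $z$ in time $t$, and set
\[T_tu^0(z)=\sup_{z'}\{u^0(z')-\kappa_t(z',z)\}.\]
This function is finite and continuous for $t>0$.

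\begin{theo}{\bf (Regularity results).}\label{th:reg}
Assume \eqref{as:R}--\eqref{as:ini}. Then $0\le\rho_\e\le\rho_M$, and $u_\e\le o(1)$ uniformly for $t\ge\e$. Every sequence $\e\to0$ has a subsequence along which $u_\e$ converges locally uniformly in $(0,\infty)\times X$. The limit $u$ is continuous and satisfies
\begin{equation}\label{initial}
u\le0,\qquad |u(t,\cdot)-T_tu^0|\le Bt .
\end{equation}
\end{theo}

Along such a subsequence we use the half-relaxed limits \cite{B}
\[
\underline\rho(t,x)=\liminf_{\e\to0,\ (s,y)\to(t,x)}\rho_\e(s,y),\qquad
\overline\rho(t,x)=\limsup_{\e\to0,\ (s,y)\to(t,x)}\rho_\e(s,y).
\]

Section \ref{sec:reg} proves Theorem \ref{th:reg}. Section \ref{sec:rho} contains the key estimate \eqref{sandwich}, and Section \ref{sec:HJ} completes the proof of Theorem \ref{th:main}. Theorems \ref{th:uniq} and \ref{th:stage} are proved in Sections \ref{sec:uniq} and \ref{sec:stage}.

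\section{Regularity results (The proof of Theorem \ref{th:reg})}\label{sec:reg}

Let $G_\e(t;z,z')$ be the fundamental solution of \eqref{main} with $R=0$. It is the product of a Gaussian kernel in $x$ and a mutation kernel in $\theta$.

In case (C), the mutation kernel is the Neumann heat kernel $h(s;\theta,\theta')$ of $\Theta$ at time $s=\e\alpha t$. As $\Theta$ is convex, the bounds of Li and Yau \cite{LY} give, for $\delta\in(0,1)$ and $0<s\le1$,
\[
C_\delta^{-1}s^{-d'/2}e^{-(1+\delta)|\theta-\theta'|^2/4s}\le h(s;\theta,\theta')\le C_\delta\, s^{-d'/2}e^{-(1-\delta)|\theta-\theta'|^2/4s}.
\]
In case (F), expanding the matrix exponential shows that the mutation kernel is $e^{-(\hat m(\theta,\theta')+o(1))/\e}$. Here $\hat m$ is the least total cost of a chain of mutations, and the kernel vanishes when $\hat m=\infty$. In both cases,
\begin{equation}\label{kernel}
\e\ln G_\e(t;z,z')\longrightarrow-\kappa_t(z',z),
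\end{equation}
uniformly for $t$ in compact subsets of $(0,\infty)$ and $x-x'$ bounded.

\medskip\noindent{\bf \# Step 1. Upper bounds.}
Integrating \eqref{main} in $\theta$ gives
\begin{equation}\label{eqrho}
\e\p_t\rho_\e=\e^2D\Delta_x\rho_\e+\int_\Theta R(x,\theta,\rho_\e)\,n_\e\,d\theta .
\end{equation}
The integral is nonpositive where $\rho_\e\ge\rho_M$, so $\rho_\e\le\rho_M$ by the maximum principle. Hence $|R|\le B$ along the solution, and for $0\le s<t$,
\begin{equation}\label{free}
\Big|u_\e(t,z)-\e\ln\int_XG_\e(t-s;z,z')\,n_\e(s,z')\,dz'\Big|\le B(t-s).
\end{equation}
Taking $s=t-\e$ and using $\rho_\e\le\rho_M$, we get $n_\e\le C\e^{-d'}$ for $t\ge\e$. Thus $u_\e\le o(1)$ there.

The bound on $\rho_\e$ also controls the tails. For $t-s$ in a compact subset of $(0,\infty)$, the region $|x'-x|>\Lambda$ contributes at most $C\e^{-d'/2}e^{-c\Lambda^2/\e}$ to the integral in \eqref{free}.

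\medskip\noindent{\bf \# Step 2. Local lower bound.}
Take $s=0$ in \eqref{free}. By \eqref{as:ini}, \eqref{kernel} and the tail bound, Laplace's method shows that $\e\ln\int G_\e n^0_\e\,dz'\to T_tu^0$ locally uniformly for $t>0$. So $u_\e$ is locally bounded, and every limit satisfies \eqref{initial}.

\medskip\noindent{\bf \# Step 3. Equicontinuity.}
Fix a compact subset of $(0,\infty)\times X$ and a small $\tau>0$. Let $(t_1,z_1)$ and $(t_2,z_2)$ belong to this set, with $0\le t_2-t_1\le\tau$, and with the same trait in case (F). Apply \eqref{free} to both points with $s=t_1-\tau$.

By Step 2 and the tail bound, both integrals may be restricted to one fixed compact set, at the price of an error $o(1)$. On this set we use \eqref{kernel}. Where it is finite, $\kappa_{t-s}(z',z)$ is Lipschitz in $(t,z)$, with a constant $C_\tau$. Therefore
\[
|u_\e(t_1,z_1)-u_\e(t_2,z_2)|\le3B\tau+C_\tau\big(|t_1-t_2|+|z_1-z_2|\big)+o(1),
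\]
with a uniform $o(1)$. Since $\tau$ is arbitrary, the Arzel\`a-Ascoli argument concludes the proof.\qed

\section{Strong convergence of the total density (The proof of Theorem \ref{th:main}--(ii))}\label{sec:rho}

We fix a subsequence along which $u_\e\to u$, and \emph{define} $\Gamma$ and $\rho$ from $u$ by the second line of \eqref{HJ}. The limits $\underline\rho$ and $\overline\rho$ always refer to this subsequence, even when we extract further. Points $(t,x)$ are denoted by $P$ or $Q$.

We first regard \eqref{main} as a linear equation with a given potential, in the manner of Freidlin \cite{F}.

\begin{lem}{\bf (Bounds along paths).}\label{lem:paths}
For $0<s<t$,
\[S^{\overline\rho}_{s,t}\,u(s,\cdot)\ \le\ u(t,\cdot)\ \le\ S^{\underline\rho}_{s,t}\,u(s,\cdot).\]
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:paths}]
Let $\gamma^\e$ be the Markov process with generator $\e D\Delta_x+\e^{-1}\M$, run backward in time from $\gamma^\e(t)=z$. The Feynman-Kac formula reads
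\[
n_\e(t,z)=\mathbb E\,e^{F_\e(\gamma^\e)/\e},\qquad
F_\e(\gamma)=u_\e(s,\gamma(s))+\int_s^tR\big(\gamma(\sigma),\rho_\e(\sigma,\xi(\sigma))\big)d\sigma .
\]
The laws of $\gamma^\e$ satisfy a large deviation principle with good rate function $I_{s,t}$. For the position this is Schilder's theorem \cite{DZ}. For the trait in case (C), it is the version for normally reflected Brownian motion \cite{AO}.

In case (F) we describe the trait by its list of values and its list of jump times. A given list of values, with jump times in a given nonempty open set, has probability $e^{-(\sum m+o(1))/\e}$. The probability of at least $l$ jumps is at most $e^{-(lm_0+o(1))/\e}$. This gives the principle in that case. Allowing jump times to coincide does not change the suprema.

The functionals $F_\e$ are uniformly bounded above. If $\gamma_\e\to\gamma$, Fatou's lemma gives
\[
u(s,\gamma(s))+\int_s^tR(\gamma,\overline\rho)\le\liminf F_\e(\gamma_\e)\le\limsup F_\e(\gamma_\e)\le u(s,\gamma(s))+\int_s^tR(\gamma,\underline\rho).
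\]
We conclude as in Varadhan's lemma \cite[Section 4.3]{DZ}. For the lower bound, restrict the expectation to a small neighborhood of one path. For the upper bound, cover a compact sublevel set of $I_{s,t}$ by finitely many such neighborhoods.
\end{proof}

Set $U_\e=\e\ln\rho_\e$ and $p_\e=n_\e/\rho_\e$. By Laplace's method, $U_\e\to U:=\max_\theta u\le0$ locally uniformly. By \eqref{eqrho},
\begin{equation}\label{eqU}
\p_tU_\e=\e D\Delta_xU_\e+D|\nabla_xU_\e|^2+\int_\Theta R(x,\theta,\rho_\e)\,p_\e\,d\theta .
\end{equation}
Since $p_\e=e^{(u_\e-U_\e)/\e}$, we also have:
\begin{equation}\label{conc}
\text{if }Q_\e\to P\text{ and }U(P)=0,\text{ every weak limit of }p_\e(Q_\e,\cdot)\text{ is a probability on }\Gamma(P).
\end{equation}

The next proof uses a device of Evans and Souganidis \cite{ES}, also found in \cite{BM}. The test function is centered at a given point, so that the value of $\rho_\e$ there can be compared with its value at the contact point.

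\begin{lem}{\bf (Upper bound on the density).}\label{lem:upper}
We have $\overline\rho\le\rho$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:upper}]
Let $P=(t,x)$ with $\ell:=\overline\rho(P)>0$. Along a further subsequence, choose $P_\e\to P$ with $\rho_\e(P_\e)\to\ell$. Then $U(P)=0$, so $U-|\cdot-P|^2$ has a strict maximum at $P$. Hence $U_\e-|\cdot-P_\e|^2$ attains its maximum over a fixed small ball around $P$ at a point $Q_\e\to P$.

We have $U_\e(Q_\e)\ge U_\e(P_\e)$, and therefore $\rho_\e(Q_\e)\to\ell$. At $Q_\e$, equation \eqref{eqU} gives $\int Rp_\e\,d\theta\ge-o(1)$. By \eqref{conc}, some $\theta\in\Gamma(P)$ satisfies $R(x,\theta,\ell)\ge0$. Thus $\rho(P)\ge K(x,\theta)\ge\ell$.
\end{proof}

We now show that a trait can be displaced only by one that is at least as strong.

\begin{lem}{\bf (Persistence of the strong traits).}\label{lem:persist}
Let $t_0>0$ and $\ell:=\rho(t_0,x_0)>0$. Set
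\[A=\{\theta:K(x_0,\theta)\ge\ell\},\qquad v(t,x)=\max_{\theta\in A}u(t,x,\theta).\]
There is a constant $C_1$ such that
\begin{equation}\label{threehalves}
-C_1|x-x_0|^{3/2}\le v(t,x)\le0\qquad\text{for }t\ge t_0+|x-x_0|^{1/2}.
\end{equation}
In particular, $\rho$ is nondecreasing in $t$.
\end{lem}

\begin{proof}[\bf Proof of Lemma \ref{lem:persist}]
Let $\xi:[s,t]\to\R^d$ satisfy $|\xi-x_0|\le r$ and $v(s,\xi(s))=0$. Let $s_1$ be the last time at which $v(s_1,\xi(s_1))=0$, and pick $\theta_1\in A\cap\Gamma(s_1,\xi(s_1))$.

After time $s_1$, no trait of $A$ is present along $\xi$. Since $K$ is Lipschitz, Lemma \ref{lem:upper} gives $\overline\rho\le\rho\le\ell+Cr$ there, while $K(\xi,\theta_1)\ge\ell-Cr$. Hence $R(\xi,\theta_1,\overline\rho)\ge-Cr$. Lemma \ref{lem:paths}, applied to the path $(\xi,\theta_1)$ on $[s_1,t]$, yields
\[
v(t,\xi(t))\ge-Cr(t-s)-\int_s^t\frac{|\dot\xi|^2}{4D}\,d\sigma .
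\]

We have $v(t_0,x_0)=0$ by the definition of $\rho$. The choice $\xi\equiv x_0$, $r=0$ then gives $v(t,x_0)=0$, that is $\rho(t,x_0)\ge\ell$, for all $t\ge t_0$. To obtain \eqref{threehalves}, take $r=|x-x_0|$ and the straight segment from $(t-\sqrt r,x_0)$ to $(t,x)$.
\end{proof}

The following proposition is the heart of the paper.

\begin{prop}{\bf (Lower bound on the density).}\label{prop:lower}
For all $x_0\in\R^d$ and $0<t_0<t_1$,
\[\underline\rho(t_1,x_0)\ge\rho(t_0,x_0).\]
\end{prop}

\begin{proof}[\bf Proof of Proposition \ref{prop:lower}]
Put $P=(t_1,x_0)$, $\ell=\rho(t_0,x_0)$ and $\ell_1=\underline\rho(P)\ge0$. Suppose that $\ell_1<\ell$, and let $A$, $v$, $C_1$ be as in Lemma \ref{lem:persist}. With $\beta:=c_0(\ell-\ell_1)/2>0$, we have $R(x_0,\cdot,\ell_1)\ge2\beta$ on $A$.

\medskip\noindent{\bf \# Step 1. A supersolution made of the strong traits.}
We construct a function $\psi\ge0$ on $\Theta$, positive on $A$ and with support $A'$, such that
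\begin{equation}\label{psi}
R(x_0,\cdot,\ell_1)\ge\beta\ \text{ on }A',\qquad\int_\Theta\psi\,\M n_\e\,d\theta\ge-o(1)\int_\Theta\psi\,n_\e\,d\theta .
\end{equation}
In case (F), take $\psi=\mathbf 1_A$. In case (C), cover $A$ by finitely many open balls with centers $\theta_j\in A$ and a small radius $r$, and take
\[\psi=\sum_j\phi_j^3,\qquad \phi_j=(r^2-|\theta-\theta_j|^2)_+ .\]
We have $\Delta\phi_j^3=\phi_j\big(24r^2-(24+6d')\phi_j\big)\ge-C\phi_j^3$. The convexity of $\Theta$ gives $\p_\nu\psi\le0$ on $\p\Theta$, where $\nu$ is the outer normal. Green's formula then gives \eqref{psi}.

Set $w_\e=\e\ln\int\psi n_\e\,d\theta$. It converges locally uniformly to $w=\max_{A'}u$, and by \eqref{psi},
\begin{equation}\label{eqw}
\p_tw_\e\ge\e D\Delta_xw_\e+D|\nabla_xw_\e|^2+\min_{\theta\in A'}R(x,\theta,\rho_\e)-o(1).
\end{equation}
By \eqref{threehalves}, in a neighborhood of $P$,
\begin{equation}\label{order}
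-C_1|x-x_0|^{3/2}\le v\le w\le U\le0 .
\end{equation}

\medskip\noindent{\bf \# Step 2. A weak trait is present at $P$.}
Along a further subsequence, choose $P_\e=(t_\e,x_\e)\to P$ with $\rho_\e(P_\e)\to\ell_1$. Define
\[
\chi_\e(t,x)=(t-t_\e)^2+(C_1+1)\big[(|x-x_\e|^2+\e)^{3/4}-\e^{3/4}\big].
\]
Then $\chi_\e\ge0=\chi_\e(P_\e)$, and $\chi_\e\to\chi:=(t-t_1)^2+(C_1+1)|x-x_0|^{3/2}$ locally uniformly. Moreover $|\nabla_x\chi_\e|\le C|x-x_\e|^{1/2}$ and $|\Delta_x\chi_\e|\le C\e^{-1/4}$. Consequently
\begin{equation}\label{chi}
\p_t\chi_\e,\quad\nabla_x\chi_\e,\quad\e\Delta_x\chi_\e\quad\text{tend to $0$ along any points that tend to }P .
\end{equation}

By \eqref{order}, $U(P)=0$ and $U+\chi$ has a strict local minimum at $P$. So $U_\e+\chi_\e$ attains its minimum over a fixed small ball at a point $Q_\e\to P$. We have $U_\e(Q_\e)\le U_\e(P_\e)$, and therefore $\rho_\e(Q_\e)\to\ell_1$. At $Q_\e$, \eqref{eqU} and \eqref{chi} give $\int Rp_\e\,d\theta\le o(1)$. By \eqref{conc}, there is a trait $\theta'$ with
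\begin{equation}\label{weak}
u(P,\theta')=0,\qquad R(x_0,\theta',\ell_1)\le0 .
\end{equation}

\medskip\noindent{\bf \# Step 3. The strong traits exclude the weak one.}
Let $\lambda=\min(1/2,c_0/C_0)$ and
\[\Phi_\e=u_\e-\lambda w_\e-\chi_\e-|\theta-\theta'|^2 .\]
By \eqref{order} and \eqref{weak}, the limit of $\Phi_\e$ vanishes at $(P,\theta')$. Nearby it is at most $-(t-t_1)^2-|x-x_0|^{3/2}-|\theta-\theta'|^2$. Hence $\Phi_\e$ has local maximum points $(Q'_\e,\theta_\e)\to(P,\theta')$.

We claim that $\M n_\e/n_\e\le o(1)$ at these points.

In case (F), $\theta_\e=\theta'$ for small $\e$. The ratio is at most $\sum_{\theta\neq\theta'}\exp\big((u_\e(\theta)-u_\e(\theta')-m(\theta',\theta))/\e\big)$. This tends to $0$ because $u(P,\theta)\le0=u(P,\theta')$ and $m_0>0$.

In case (C), the ratio equals $\alpha(\e\Delta_\theta u_\e+|\nabla_\theta u_\e|^2)$. If $\theta_\e\in\p\Theta$, maximality gives $\p_\nu\Phi_\e\ge0$. The Neumann condition and convexity give $\p_\nu\Phi_\e=-2(\theta_\e-\theta')\cdot\nu\le0$. So $\nabla_\theta\Phi_\e=0$ at the maximum, whether or not it is interior, and it follows that $D^2_\theta\Phi_\e\le0$. Thus $\nabla_\theta u_\e=2(\theta_\e-\theta')\to0$ and $\Delta_\theta u_\e\le2d'$, which proves the claim.

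At the same points, \eqref{chi} gives
\[
\p_t(u_\e-\lambda w_\e)=o(1),\qquad\e\Delta_x(u_\e-\lambda w_\e)\le o(1),
\]
\[
|\nabla_xu_\e|^2\le2\lambda^2|\nabla_xw_\e|^2+2|\nabla_x\chi_\e|^2\le\lambda|\nabla_xw_\e|^2+o(1).
\]
Note that no bound on $\nabla_xw_\e$ is needed. We now subtract $\lambda$ times \eqref{eqw} from the equation
\[
\p_tu_\e=\e D\Delta_xu_\e+D|\nabla_xu_\e|^2+\frac{\M n_\e}{n_\e}+R(x,\theta,\rho_\e).
\]
Along a subsequence, $\rho_\e(Q'_\e)\to\ell_2$, and $\ell_2\ge\underline\rho(P)=\ell_1$. Passing to the limit and using \eqref{as:R}, \eqref{psi} and \eqref{weak}, we find
\begin{align*}
0&\le R(x_0,\theta',\ell_2)-\lambda\min_{A'}R(x_0,\cdot,\ell_2)\\
&\le-c_0(\ell_2-\ell_1)-\lambda\big(\beta-C_0(\ell_2-\ell_1)\big)\ \le\ -\lambda\beta .
\end{align*}
This is a contradiction.
\end{proof}

Lemma \ref{lem:upper}, Lemma \ref{lem:persist} and Proposition \ref{prop:lower} give the monotonicity of $\rho$ and
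\begin{equation}\label{key}
\rho(t^-,x)\le\underline\rho(t,x)\le\overline\rho(t,x)\le\rho(t,x),
\end{equation}
which is \eqref{sandwich}. For each $x$, the two extreme terms differ for at most countably many $t$. Fubini's theorem and dominated convergence complete the proof of (ii).

\section{Convergence to the Hamilton-Jacobi equation (The proof of Theorem \ref{th:main}--(i), (iii) and (iv))}\label{sec:HJ}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (i)]
The gap between the two bounds of Lemma \ref{lem:paths} is closed by a shift in time. Let $0<s<t$. Since $\overline\rho\le\rho$, we have $u(t,\cdot)\ge S^\rho_{s,t}u(s,\cdot)$.

For $\tau>0$, Proposition \ref{prop:lower} gives $\underline\rho(\cdot+\tau,\cdot)\ge\rho$. As $R$ and the cost of a path do not depend explicitly on time,
\[
u(t+\tau,\cdot)\le S^{\underline\rho}_{s+\tau,t+\tau}\,u(s+\tau,\cdot)\le S^\rho_{s,t}\,u(s+\tau,\cdot).
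\]
Fix the endpoint $z$. Because $u\le0$ and $R$ is bounded, only paths starting in a fixed compact set matter in the last supremum. Letting $\tau\to0$ and using the continuity of $u$, we obtain $u(t,\cdot)=S^\rho_{s,t}u(s,\cdot)$.

By \eqref{initial}, both $u(s,\cdot)$ and $S^\rho_{0,s}u^0$ are within $Bs$ of $T_su^0$. Applying $S^\rho_{s,t}$ to both, we get $|u(t,\cdot)-S^\rho_{0,t}u^0|\le2Bs$. Letting $s\to0$ gives \eqref{HJ}.

It remains to check the viscosity formulation. By \eqref{key}, the monotonicity of $\rho$ and the semicontinuity of the half-relaxed limits, $\underline\rho$ and $\overline\rho$ are the lower and upper semicontinuous envelopes of $\rho$. In case (C), the discontinuous stability theorem \cite{B} then gives the equation in \eqref{HJpde}. The two constraints are contained in \eqref{HJ}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (iii)]
Let $\theta\in\Gamma(t,x)$. By definition, $K(x,\theta)\le\rho(t,x)$. Suppose that $K(x,\theta)<\underline\rho(t,x)$. By lower semicontinuity, $R(\cdot,\underline\rho)\le-\delta<0$ in a neighborhood of $(t,x,\theta)$.

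Apply the upper bound of Lemma \ref{lem:paths} on $[t-\tau,t]$. A path that stays in this neighborhood has value at most $-\delta\tau$. A path that leaves it has cost at least $c>0$, with $c$ independent of small $\tau$, and so has value at most $B\tau-c$. For small $\tau$ this contradicts $u(t,x,\theta)=0$.

Hence $\rho(t^-,x)\le K(x,\cdot)\le\rho(t,x)$ on $\Gamma(t,x)$. Finally, $n_\e(t_\e,x_\e,\cdot)\to0$ uniformly on compact subsets of $\Theta\setminus\Gamma(t,x)$, and its mass converges by \eqref{sandwich}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:main}, (iv)]
The limit $\rho(\infty,x)$ exists and lies in $[0,\max_\theta K(x,\theta)_+]$. The constant path at $(x,\theta)$ gives
\[0\ge u(t,x,\theta)\ge u(1,x,\theta)+(t-1)R(x,\theta,\rho(\infty,x))\qquad\text{for all }t>1.\]
Therefore $\rho(\infty,x)\ge K(x,\theta)$ for every $\theta$.
\end{proof}

\begin{rmk}\label{rk:eps}
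Theorem \ref{th:main} still holds if $R$ is replaced in \eqref{main} by functions $R_\e$ that satisfy \eqref{as:R} with uniform constants and converge uniformly to $R$. Indeed, Section \ref{sec:reg} uses only uniform bounds, and in Section \ref{sec:rho} the difference $R_\e-R$ adds only terms $o(1)$.
\end{rmk}

\section{Uniqueness for finitely many traits (The proof of Theorem \ref{th:uniq})}\label{sec:uniq}

We write $u_i(t,x)$ for $u(t,x,i)$. The idea is that a disagreement between two solutions about one trait must come from an earlier disagreement about weaker traits.

\begin{proof}[\bf Proof of Theorem \ref{th:uniq}, (i)]
Existence follows from Theorem \ref{th:main}. Let $(u,\rho)$ and $(u',\rho')$ be two solutions of \eqref{HJ}. It is enough to show that $\rho=\rho'$. Suppose that the closure $\Sigma$ of $\{\rho\ne\rho'\}$ in $[0,\infty)\times\R^d$ is not empty.

Put $V=2\sqrt{DB}$. Choose a $(2V)^{-1}$-Lipschitz function $\zeta$ on $\R^d$ that tends to $+\infty$ at infinity. In situation (b), choose it constant near each point of $E$. Let $P_0=(t_0,x_0)$ minimize $g(t,x)=t+\zeta(x)$ over $\Sigma$. Then
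\begin{equation}\label{known}
\rho=\rho'\quad\text{on }\{g<g(P_0)\}.
\end{equation}
We shall prove that $\rho=\rho'$ near $P_0$, which contradicts $P_0\in\Sigma$.

\medskip\noindent{\bf \# Step 1. Paths that end at a zero.}
Let $u_j(P)=0$, with $P=(t,x)$, and let $\eta>0$. Take a path $\gamma=(\xi,\vartheta)$ ending at $(x,j)$ with $u^0(\gamma(0))+J^\rho_{0,t}(\gamma)\ge-\eta$. Since $u\le0$ and $u^0\le0$,
\begin{equation}\label{tail}
J^\rho_{s,t}(\gamma)\ge-\eta\qquad\text{for all }s\in[0,t].
\end{equation}
Thus $I_{s,t}(\gamma)\le B(t-s)+\eta$. It follows that $\vartheta$ has no jump in $(s,t]$ if $B(t-s)+\eta<m_0$. By the Cauchy-Schwarz inequality, it also follows that
\begin{equation}\label{cone}
|\xi(s)-x|\le V(t-s+\eta/B),\qquad g(s,\xi(s))\le g(P)-\tfrac12(t-s-\eta/B).
\end{equation}

Let $W$ be a neighborhood of $P_0$. Take $\delta>0$ small, then $P$ close to $P_0$, then $\eta$ small, and set $s_0=(t-\delta)_+$. By \eqref{known} and \eqref{cone},
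\begin{equation}\label{split}
\rho=\rho'\text{ along $\xi$ on }(0,s_0),\qquad\vartheta(s)=j\text{ and }(s,\xi(s))\in W\text{ on }[s_0,t].
\end{equation}

\medskip\noindent{\bf \# Step 2. Induction on the rank.}
Assume that the $a_i$ are ranked near $x_0$, and relabel them so that $a_1\le\dots\le a_N$ there. Let $k(P)$ be the largest $i$ with $u_i(P)=0$, and set $k(P)=0$ if there is none. Define $k'$ in the same way from $u'$. Near $x_0$, the inequality $k'\le k$ implies $\rho'\le\rho$. We prove by induction on $j$:
\begin{equation}\tag{$H_j$}
\text{in some neighborhood of $P_0$, \quad$k=k'$ \ wherever \ $\max(k,k')\le j$.}
\end{equation}
The statement $(H_0)$ is trivial. Let $(H_{j-1})$ hold in $W$, which we take small enough for the ranking to hold. If $(H_j)$ fails, we may assume by symmetry that $k(P)=j>k'(P)$ at points $P$ arbitrarily close to $P_0$. Fix such a point, close enough for \eqref{split}, and take $\gamma$ as in Step 1.

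Let $s_1$ be the last time in $(s_0,t)$ at which $k'\ge j$ along $\xi$. Set $s_1=s_0$ if there is no such time. On $(s_1,t]$ we have $k'\le j-1$. There, either $k\ge j$, or $k=k'$ by $(H_{j-1})$. In both cases $\rho'\le\rho$.

If $s_1=s_0$, then $\rho'\le\rho$ along almost all of the path, and
\[u'_j(P)\ge u^0(\gamma(0))+J^{\rho'}_{0,t}(\gamma)\ge-\eta .\]
If $s_1>s_0$, then $u_i'(s_1,\xi(s_1))=0$ for some $i\ge j$. Let the trait $i$ follow $\xi$ from time $s_1$. Since $a_i\ge a_j$, \eqref{tail} gives
\[u_i'(P)\ge J^{\rho'}_{s_1,t}(\xi,i)\ge J^\rho_{s_1,t}(\gamma)\ge-\eta .\]
As $\eta$ is arbitrary, $\max_{i\ge j}u_i'(P)=0$. This contradicts $k'(P)<j$.

Hence $(H_N)$ holds, and $\rho=\rho'$ near $P_0$. This settles situation (a), and situation (b) when $x_0\notin E$.

\medskip\noindent{\bf \# Step 3. A crossing point in dimension one.}
Let $x_0\in E$. We treat the side $x\ge x_0$; the other side is identical. Label the traits according to their ranking on the right of $x_0$, and run the same induction for points with $x\ge x_0$. As above, suppose that $k(P)=j>k'(P)$ at such points arbitrarily close to $P_0$. We first show that
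\begin{equation}\label{line}
k'(s,x_0)\ge j\qquad\text{for all }s>t_0 .
\end{equation}

We have $a_j(x_0)\ge0$. Otherwise $J^\rho_{s_0,t}(\gamma)\le-c(t-s_0)$ with $c>0$, which contradicts \eqref{tail} for small $\eta$.

We also have $u'_j(P_0)=0$, with the convention $u'(0,\cdot)=u^0$. If $t_0>0$, then $u_j(P_0)=0$ by continuity. By \eqref{cone}, the paths of Step 1 ending at $P_0$ lie in $\{g<g(P_0)\}$ before time $t_0-\eta/B$, so that $u_j'(P_0)\ge-3\eta$ for every $\eta$. If $t_0=0$, the paths ending at points $P$ near $P_0$ have no jump and satisfy $u_j^0(\xi(0))\ge-\eta-Bt$. Then \eqref{cone} and upper semicontinuity give $u^0_j(x_0)=0$.

Suppose that \eqref{line} fails at time $s$. Let $s'\in[t_0,s)$ be the last time at which $u_i'(s',x_0)=0$ for some $i\ge j$. On $(s',s]$ we have $\rho'(\cdot,x_0)\le a_j(x_0)\le a_i(x_0)$. The constant path then gives $u_i'(s,x_0)\ge0$, a contradiction. This proves \eqref{line}.

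We return to the path $\gamma$ ending at $P$. If $\xi$ does not meet $x_0$ on $[s_0,t]$, Step 2 applies unchanged. Otherwise, let $s_2$ be the last time at which $\xi=x_0$, so that $\xi\ge x_0$ on $[s_2,t]$.
\begin{itemize}
\item If $s_2\le t_0$, then $\rho=\rho'$ along $\xi$ before time $s_2$. This follows from \eqref{known}, because $\zeta$ is constant near $x_0$. We apply Step 2 with $s_2$ in place of $s_0$.
\item If $s_2>t_0$, then by \eqref{line} there is a last time $s_1\in[s_2,t)$ at which $k'\ge j$ along $\xi$. The second case of Step 2 applies.
\end{itemize}
In each case we reach the same contradiction. So $\rho=\rho'$ on both sides of $P_0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{th:uniq}, (ii)]
We first show that condition (a) is dense in $\mathcal A_L$. For $b\in\R^N$, let $b_{(1)}\le\dots\le b_{(N)}$ be its ordered entries. For $\delta>0$, set
\[F_i(b)=\max_{1\le l\le N}\big(\min(b_i,b_{(l)})-l\delta\big).\]
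The map $F$ is $1$-Lipschitz for the maximum norm, and $|F_i(b)-b_i|\le N\delta$. If $b_i\le b_j$, then $F_i(b)\le F_j(b)$.

If $b_i=b_{(r)}$, then $F_i(b)=\max_{l\le r}(b_{(l)}-l\delta)$. This formula shows that $F_i(b)=F_j(b)$ whenever $|b_i-b_j|\le\delta$. Hence, for $a\in\mathcal A_L$, the function $F\circ a$ belongs to $\mathcal A_L$, is within $N\delta$ of $a$, and satisfies (a).

Let $u_\e^b$ be the solution associated with the fitness $b\in\mathcal A_L$. Fix a bounded metric for local uniform convergence, and define
\[\omega(a)=\inf_{r>0}\ \operatorname{diam}\{u_\e^b:\ \e<r,\ \|b-a\|_\infty<r\}.\]
The sets $\{\omega<1/l\}$ are open. By Remark \ref{rk:eps} and part (i), $\omega(a)=0$ whenever $a$ satisfies (a). So $\{\omega=0\}$ is a dense $G_\delta$. For $a$ in this set, $(u_\e^a)$ has a single limit point $u$. This determines $\rho$ and $\Gamma$, and the conclusions of Theorem \ref{th:main} hold for the whole family.
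\end{proof}

\section{An example: staged invasions (The proof of Theorem \ref{th:stage})}\label{sec:stage}

We first define the speeds. Let $\varrho:[0,\infty)\to[0,\infty)$ be a nonincreasing, right-continuous step function. For $c\ge0$, set
\[
Y_j[\varrho](c)=\sup\Big\{\int_0^1\Big(R_j\big(\varrho(y(s)/s)\big)-\frac{\dot y^2}{4D}\Big)ds\ :\ y\in H^1(0,1),\ y\ge0,\ y(0)=0,\ y(1)=c\Big\}.
\]
Since $\varrho$ is lower semicontinuous, the supremum is attained and $Y_j[\varrho]$ is upper semicontinuous. It tends to $-\infty$ as $c\to\infty$.

Start from $\varrho_0=0$, $i_0=0$, $K_0=0$ and $c_0=\infty$. (In this section, $c_0$ denotes only this initial speed.) As long as $i_k<N$, define
\begin{equation}\label{rec}
\begin{aligned}
c_{k+1}&=\max\{c:\ Y_j[\varrho_k](c)\ge0\text{ for some }j>i_k\},\\
i_{k+1}&=\max\{j>i_k:\ Y_j[\varrho_k](c_{k+1})\ge0\},\\
\varrho_{k+1}&=K_{i_{k+1}}\text{ on }[0,c_{k+1}),\qquad\varrho_{k+1}=\varrho_k\text{ on }[c_{k+1},\infty).
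\end{aligned}
\end{equation}
Straight paths give $c_{k+1}\ge2\sqrt{DR_j(K_{i_k})}>0$ for every $j>i_k$. For $k\ge1$ and $j>i_k$, we have $Y_j[\varrho_k]\le Y_j[\varrho_{k-1}]<0$ on $[c_k,\infty)$, so $c_{k+1}<c_k$. The recursion stops at some $q\le N$ with $i_q=N$.

\begin{proof}[\bf Proof of Theorem \ref{th:stage}]
The function $n_\e(t,x)=n(t/\e,x/\e)$ solves \eqref{main} in case (F), without mutations. Assumption \eqref{as:ini} holds with $u_j^0(0)=0$ and $u^0_j=-\infty$ elsewhere. Let $(u,\rho)$ be any limit given by Theorem \ref{th:main}. We prove by induction that
\begin{equation}\tag{$L_k$}
\rho(t,x)\ge\varrho_k(|x|/t)\ \text{ everywhere},\qquad\rho(t,x)\le\varrho_k\big((|x|/t)^-\big)\ \text{ for }|x|>c_kt .
\end{equation}
The statement $(L_0)$ is trivial. Assume $(L_k)$ with $k<q$, and write $c=c_{k+1}$.

\medskip\noindent{\bf \# Step 1. No stronger species is present for $|x|>ct$.}
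Replacing a path $\xi$ by $|\xi|$ does not increase its cost. By \eqref{HJ}, the lower bound in $(L_k)$ and scaling,
\[u_j(t,x)\le t\,Y_j[\varrho_k](|x|/t).\]
This is negative for $j>i_k$ and $|x|>ct$. So $\rho\le K_{i_k}$ in that region. Together with $(L_k)$, this gives the upper bound in $(L_{k+1})$.

\medskip\noindent{\bf \# Step 2. The species $j=i_{k+1}$ is present on $|x|=ct$.}
Let $y$ be optimal for $Y_j[\varrho_k](c)$. Replacing $y(s)$ by $\max(y(s),cs)$ does not lower its value. Indeed, straight segments minimize the cost, and $\varrho_k$ is nonincreasing. So we may assume $y(s)\ge cs$.

Fix $t>0$, a unit vector $e$ and $\eta\in(0,1)$. The path $\xi(s)=(1+\eta)\,t\,y(s/t)\,e$ lies in the region $|x|>cs$. By Step 1, along this path $\rho(s,\xi(s))\le\varrho_k\big(t\,y(s/t)/s\big)$. Therefore
\[u_j\big(t,(1+\eta)cte\big)\ge t\,Y_j[\varrho_k](c)-C\eta t\ge-C\eta t .\]
Letting $\eta\to0$ gives $u_j(t,cte)=0$. Hence $\rho\ge K_j$ on the cone $|x|=ct$.

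\medskip\noindent{\bf \# Step 3. Conclusion.}
Every position $x\ne0$ is reached by this cone at time $|x|/c$. Since $\rho$ is nondecreasing in time, $\rho\ge K_j$ for $0<|x|\le ct$. By upper semicontinuity this also holds at $x=0$. This proves $(L_{k+1})$.

Since $\rho\le K_N$, the statement $(L_q)$ shows that $\rho(t,x)=\varrho_q(|x|/t)$ away from the cones $|x|=c_kt$. This limit does not depend on the subsequence. The $K_i$ are distinct, so parts (ii) and (iii) of Theorem \ref{th:main} identify the limit of each component of $n_\e$, locally uniformly away from the cones. Evaluating at rescaled time $1$ gives the theorem.
\end{proof}

\begin{rmk}
The first speed is $c_1=2\sqrt{D\max_iR_i(0)}$. The later speeds can exceed the local values $2\sqrt{DR_{i_{k+1}}(K_{i_k})}$, because optimal paths may first travel through the less crowded zones ahead. For two species this is the non-local pulling found in \cite{HS,GL}. The recursion \eqref{rec} accounts for the influence of all the earlier fronts at once.
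\end{rmk}

\end{document}
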